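\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}

\title{Skew Braces and Hopf-Galois Structures\\ of Heisenberg Type in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n$ be the Heisenberg group of order $p^{2n+1}$, with $p$ an odd prime. For every $n\geq2$ we parametrise the skew braces of type $H_n$ whose multiplicative group is abelian or extraspecial. This gives the exact number of Hopf-Galois structures of type $H_n$ on Galois extensions with group $C_p^{2n+1}$ or $H_n$. We then allow every multiplicative group. There are $p^{n^3/2+O(n^2)}$ skew braces of type $H_n$, they have $p^{n^3/3+O(n^2)}$ different multiplicative groups, and the largest number of Hopf-Galois structures of type $H_n$ on one Galois extension is $p^{n^3/6+O(n^2)}$.
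\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

The braces of W. Rump \cite{Rump} and the skew braces of L. Guarnieri and L. Vendramin \cite{GV} encode set-theoretic solutions of the Yang-Baxter equation. Through the work of C. Greither and B. Pareigis \cite{GP} and N. Byott \cite{Byott}, they also parametrise the Hopf-Galois structures on Galois extensions of fields, see \cite[Appendix A]{SV}. Both classification problems amount to finding the regular subgroups of a holomorph.

Braces of order $p^3$ were classified by D. Bachiller \cite{Bach}. For the Heisenberg group $H_1$ of order $p^3$, with $p>3$, K. Nejabati Zenouz \cite{NZ} proved that only two multiplicative groups occur, namely $H_1$ and $C_p^3$. They account for $2p^2-p+3$ and $2p+1$ skew braces respectively, and for
\begin{equation}\label{Eold}
(2p^3-3p+1)p^2\quad\text{and}\quad(p^3-1)(p^2+p-1)p^2
\end{equation}
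Hopf-Galois structures. A shorter and formally verified treatment of order $p^3$ is given in \cite{NZ2}. Recently B. Li, X. Wu and L. Gong \cite{LWG} classified the skew braces of type $C_{p^n}\rtimes C_p$, where the order is unbounded but the additive group still has two generators.

When the number of generators grows, the model is the enumeration of $p$-groups by G. Higman \cite{Hig} and C. Sims \cite{Sims}, see \cite{BNV}. The error term conjectured by Sims, which is quadratic in the exponent, was obtained only recently by Y. Li and Y. Qiao \cite{LQ}. L. Childs \cite{Childs} gave estimates in the same spirit for the nilpotent algebras which describe elementary abelian Hopf-Galois structures. The classification of skew braces of prime power order, and the estimation of the number of skew braces, are among the problems in \cite{Ven}.

In this paper we extend the results of \cite{NZ} to the Heisenberg groups $H_n$ of order $p^{2n+1}$, for all $n$. We know of no earlier count for this family. For the two Galois groups which correspond to \eqref{Eold} our answers are exact. For the remaining questions we find the exponent up to a quadratic error, uniformly in $p$, and for every extraspecial type.

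The results are stated below. Sections \ref{S2} and \ref{S3} contain preparatory material, Section \ref{S4} contains the exact counts, and Section \ref{S5} treats arbitrary multiplicative groups.

\subsection{Background}

A \emph{skew brace} is a set with two group operations $\oplus$ and $\odot$ satisfying
\[a\odot(b\oplus c)=(a\odot b)\ominus a\oplus(a\odot c).\]
Its \emph{type} is the isomorphism class of its additive group. We always count skew braces up to isomorphism. Those of type $N$ correspond to the $\Aut(N)$-conjugacy classes of regular subgroups $G$ of $\Hol(N)=N\rtimes\Aut(N)$. Here $a\odot b=g_a(b)$, where $g_a\in G$ sends the identity to $a$. The multiplicative group is isomorphic to $G$, and the automorphism group of the skew brace is the normaliser of $G$ in $\Aut(N)$, see \cite{GV,NZ}.

Let $e'(G,N)$ be the number of regular subgroups of $\Hol(N)$ isomorphic to $G$. By \cite{GP,Byott}, a Galois extension with group $G$ has
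\begin{equation}\label{EByott}
e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\,e'(G,N)
\end{equation}
Hopf-Galois structures of type $N$.

A $p$-group $N$ is \emph{extraspecial} if $Z(N)=N'=\Phi(N)$ has order $p$. Let $(V,\omega)$ be a symplectic space of dimension $2n$ over $\F$. For odd $p$, the \emph{Heisenberg group} $H_n$ is the set $V\times\F$ with the product
\[(x,s)(y,t)=\bigl(x+y,\ s+t+\tfrac12\omega(x,y)\bigr).\]
It is the unique extraspecial group of order $p^{2n+1}$ and exponent $p$. We call a subspace of $V$ \emph{isotropic} if $\omega$ vanishes identically on it.

\subsection{Summary of the main results}

An \emph{admissible pair} $(*,\beta)$ consists of a bilinear product $*:V\times V\to V$ and a bilinear form $\beta$ on $V$ such that
\begin{enumerate}[({A}1)]
\item $\omega(x*y,w)$ is symmetric in $x,y,w$, and the span $V*V$ of all products is isotropic;
\item $\beta(x,y*w)=\beta(y,x*w)$ for all $x,y,w$.
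\end{enumerate}
We write $\Omega(x,y)=\beta(x,y)-\beta(y,x)$ and $\hat x=x+\frac12x*x$. The map $x\mapsto\hat x$ is a bijection of $V$.

\begin{theorem}\label{T1}
Let $p$ be odd. Each admissible pair defines a skew brace with additive group $H_n$ and multiplication
\[(\hat x,s)\odot(y,t)=\bigl(\hat x+y+x*y,\ s+t+\beta(x,y)+\tfrac12\beta(x,x*y)\bigr).\]
Every skew brace of type $H_n$ whose multiplicative group is abelian, or is extraspecial with $n\geq2$, arises in this way. The isomorphisms from the skew brace of $(*,\beta)$ to that of $(*',\beta')$ are the maps $(y,t)\mapsto(Ay,\mu t+f(y))$, where $A\in\GL(V)$ multiplies $\omega$ by $\mu$, $f\in V^*$, and
\begin{equation}\label{Eiso}
Ax*'Ay=A(x*y),\qquad\beta'(Ax,Ay)=\mu\beta(x,y)+f(x*y).
\end{equation}
\end{theorem}
\begin{proof}
Combine Lemmas \ref{Lz} and \ref{Lpairs}.
\end{proof}

Already for $\beta=0$, the equivalence \eqref{Eiso} contains the classification of cubic forms in $n$ variables up to scalars, so one cannot expect a list of representatives. Nevertheless the Hopf-Galois structures can be counted exactly. Let $\binom mk_p$ be the Gaussian binomial coefficient, and put
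\[I_k=\prod_{i=0}^{k-1}\frac{p^{2n-2i}-1}{p^{i+1}-1},\qquad\kappa_n=\frac{|\GL_{2n}(\F)|}{|\Sp_{2n}(\F)|}=p^{n(n-1)}\prod_{i=1}^n(p^{2i-1}-1).\]
These count the $k$-dimensional isotropic subspaces of $V$ and the symplectic forms on $V$. For a square matrix $J$ with invariant factors $f_1,f_2,\ldots\in\F[\lambda]$, where $f_{h+1}\mid f_h$, put
\[\nu(J)=\sum_h\Bigl(\binom{h+1}2\deg f_h-\nu_0(f_h)\Bigr).\]
Here $\nu_0=0$ if $p>3$, while for $p=3$ we let $\nu_0(f)$ be the dimension of $\{\lambda r^3\bmod f: r\in\mathbb F_3[\lambda]\}$. Define integers $c_0=1,c_1,c_2,\ldots$ recursively by
\begin{equation}\label{Ec}
\sum_{k=0}^m\binom mk_pp^{m(m-k)}c_k=\sum_{J\in M_m(\F)}p^{\nu(J)}.
\end{equation}

\begin{theorem}\label{T2}
For every odd prime $p$ we have
\begin{align*}
e(C_p^{2n+1},H_n)&=\frac{p^{2n+1}-1}{p-1}\,\kappa_n\sum_{k=0}^nI_k\,c_k\,p^{\binom{2n-k+1}2}&&(n\geq1),\\
e(H_n,H_n)&=\kappa_n\sum_{k=0}^n\binom{2n}k_p^{-1}I_k^2\,c_k\,p^{\binom{2n-k+1}2}&&(n\geq2).
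\end{align*}
\end{theorem}
\begin{proof}
Substitute Propositions \ref{Phol} and \ref{Pexact} into \eqref{EByott}.
\end{proof}

For $p>3$ one finds $c_1=p^2-p$ and $c_2=p^6-p^4$. Thus in degree $p^5$,
\begin{align*}
e(C_p^5,H_2)&=p^9(p^5-1)(p^3-1)(p^5+2p^4+p^3-p-2),\\
e(H_2,H_2)&=p^9(p-1)^2(2p^6+4p^5+3p^4+p^3-2p^2-3p-2).
\end{align*}
We compare the case $n=1$ with \eqref{Eold} in Subsection \ref{SBsoc}.

Our last theorem places no restriction on the multiplicative group.

\begin{theorem}\label{T3}
Let $p$ be any prime and let $N$ be any extraspecial group of order $p^{2n+1}$. The following hold with absolute implied constants.
\begin{enumerate}[(i)]
\item There are $p^{n^3/2+O(n^2)}$ skew braces of type $N$.
\item The maximum of $e(G,N)$ over all groups $G$ is $p^{n^3/6+O(n^2)}$.
\item If $p$ is odd, there are $p^{n^3/3+O(n^2)}$ groups $G$, up to isomorphism, with $e(G,N)\neq0$.
\end{enumerate}
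\end{theorem}
\begin{proof}
The automorphism groups of $N$ and $G$ have order $p^{O(n^2)}$, so this is equivalent to Proposition \ref{Pall}.
\end{proof}

The error term in (i) cannot be replaced by $o(n^2)$, see Remark \ref{Rsharp}. We do not determine the coefficients of $n^2$, and for $p=2$ we prove only the lower bound in (iii).

\section{Preliminaries}\label{S2}

Logarithms are to base $p$, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Rough counts}\label{SBrough}

We use the following standard facts freely. A group $\Gamma$ of order $p^m$, and each of its subgroups, can be generated by $m$ elements. So $\Gamma$ has at most $p^{m^2}$ subgroups and at most $p^{m^2}$ automorphisms. The dimension of $H^2(\Gamma,\F)$ is at most the number of relations in any presentation of $\Gamma$, hence at most $\binom{m+1}2$. Consequently, at most $p^{O(m^2)}$ groups of order $p^{m+1}$ have $\Gamma$ as a subgroup or as a quotient.

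\subsection{Generating a commutator subgroup}

For a finite $p$-group $\Gamma$, put
\[E(\Gamma)=\Gamma/\Phi(\Gamma),\qquad W(\Gamma)=\Gamma'/\gamma_3(\Gamma)(\Gamma')^p.\]
Commutation induces an alternating bilinear map $E(\Gamma)\times E(\Gamma)\to W(\Gamma)$ whose values span $W(\Gamma)$. The next lemma is classical and underlies the method of Sims \cite{Sims,BNV}.

\begin{lemma}\label{LSims}
If the commutators of elements of a subgroup $K\leq\Gamma$ span $W(\Gamma)$, then $K'=\Gamma'$.
\end{lemma}
\begin{proof}
Let $L_i=\gamma_i(\Gamma)/\gamma_{i+1}(\Gamma)$ and let $P$ be the image of $K$ in $L_1$. We have $L_2=[P,P]+pL_2$, so $L_2=[P,P]$. If $L_i=[L_{i-1},P]$, then the Jacobi identity gives
\[L_{i+1}=[[L_{i-1},P],L_1]\subseteq[L_i,P]+[L_{i-1},[P,P]]\subseteq[L_i,P].\]
Hence $K'$ covers every $L_i$ with $i\geq2$.
\end{proof}

The second half of the following proof is a crude version, valid over every field, of the familiar structure of spaces of matrices of bounded rank, cf.\ \cite{Fla}.

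\begin{lemma}\label{Lforms}
Let $\mathcal F$ be a space of alternating forms on a finite $\F$-space $E$, with $\dim\mathcal F\leq m$. Let $R\geq2$ and $j$ be integers with $j(R-1)>m+R^2+1$. Then there are subspaces $E_1$ of dimension at most $2j$ and $E_2$ of codimension at most $4R^2$ such that every form in $\mathcal F$ which vanishes on $E_1$ also vanishes on $E_2$.
\end{lemma}
\begin{proof}
Let $E_1$ be spanned by independent uniformly random vectors $u_1,\ldots,u_j,v_1,\ldots,v_j$, and let $f\in\mathcal F$ have rank at least $2R$. If the images of the $u_i$ in $E/\rad f$ span fewer than $R$ dimensions, then at least $j-R$ of them lie in the span of their predecessors, which has codimension greater than $R$. This has probability at most $2^jp^{-R(j-R)}$. Otherwise, all $f(u_i,v_h)$ vanish with probability at most $p^{-Rj}$. The sum of these bounds is less than $p^{-m}$. So we can choose $E_1$ such that the space $\mathcal F_1$ of forms in $\mathcal F$ vanishing on $E_1$ contains only forms of rank less than $2R$.

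Put $K_0=E$. As long as possible, choose $f_i\in\mathcal F_1$ and $x_i,y_i\in K_{i-1}$ with $f_i(x_i,y_i)\neq0$, and put $K_i=K_{i-1}\cap\rad f_i$. Suppose that $r$ steps have been made, and let $f=\sum_{i\leq r} t_if_i$. Since $f_i(x_a,y_b)=0$ for $i<\max(a,b)$, the matrix $(f(x_a,y_b))_{i\leq a,b\leq r}$ involves only $t_i,\ldots,t_r$. Moreover $t_i$ occurs only in its upper left entry, with non-zero coefficient. We can therefore choose $t_r,\ldots,t_1$ in turn so that all these matrices are invertible. Thus $r<2R$, and we take $E_2$ to be the last $K_i$.
\end{proof}

\section{The Heisenberg group $H_n$ and its holomorph}\label{S3}

The automorphisms of $H_n$ are well known \cite{Winter}. We shall use the resulting affine description of the holomorph. Such passages from a non-abelian type to an abelian one also appear in \cite{Crespo,NZ2}.

\begin{proposition}\label{Phol}
Let $p$ be odd. Then $\Hol(H_n)$ consists of the maps
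\begin{equation}\label{Ehol}
(y,t)\longmapsto(Ay+x,\ \mu t+f(y)+s),
\end{equation}
where $A\in\GL(V)$ multiplies $\omega$ by $\mu$, and $x\in V$, $f\in V^*$, $s\in\F$ are arbitrary. The automorphisms are those with $x=0$ and $s=0$, so $|\Aut(H_n)|=p^{2n}(p-1)|\Sp_{2n}(\F)|$. Elements of $p$-power order have $\mu=1$.
\end{proposition}
\begin{proof}
An automorphism induces a scalar $\mu$ on the centre and a map $A$ on $V$. It preserves commutators, so $A$ multiplies $\omega$ by $\mu$. Conversely $(y,t)\mapsto(Ay,\mu t)$ is an automorphism for every such $A$, and the automorphisms with $A=1$ are the maps $(y,t)\mapsto(y,t+f(y))$. Left multiplication by $(x,s)$ adds $(x,s)$ and a linear term $\frac12\omega(x,Ay)$, which is absorbed into $f$. Finally, $\mu$ is a homomorphism to $\F^\times$.
\end{proof}

We write $z$ for the map $(y,t)\mapsto(y,t+1)$. It commutes with every element of $p$-power order.

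Let $\ASp(V)=V\rtimes\Sp(V)$ be the affine symplectic group. We write its elements as $g(y)=\ell_gy+g(0)$, and we denote translation by $u$ by $\tau_u$.

Now let $N$ be any extraspecial group of order $p^{2n+1}$, for any prime $p$. Commutation makes $V=N/Z(N)$ a symplectic space. A regular subgroup of $\Hol(N)$ is a $p$-group, so its automorphism parts centralise $Z(N)$. It therefore induces a transitive subgroup of $\ASp(V)$. Since $N$ has $2n$ generators, at most $p^{2n+1}$ elements of $\Hol(N)$ act trivially on $V$.

\section{Skew braces of $H_n$ type with abelian or extraspecial multiplicative group}\label{S4}

Throughout this section $p$ is odd. Its main result is the following.

\begin{proposition}\label{Pexact}
We have
\begin{align*}
e'(C_p^{2n+1},H_n)&=\sum_{k=0}^nI_k\,c_k\,p^{\binom{2n-k+1}2}&&(n\geq1),\\
e'(H_n,H_n)&=\kappa_n\sum_{k=0}^n\binom{2n}k_p^{-1}I_k^2\,c_k\,p^{\binom{2n-k+1}2}&&(n\geq2).
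\end{align*}
\end{proposition}
\begin{proof}
By Lemmas \ref{Lz} and \ref{Lpairs} below, we must count the admissible pairs which give groups of exponent $p$, with $\Omega=0$ in the first case and $\Omega$ non-degenerate in the second. There are $I_k$ choices for a $k$-dimensional subspace $W=V*V$. Double counting shows that $\kappa_nI_k/\binom{2n}k_p$ symplectic forms vanish on a given $W$. Now apply Lemma \ref{Lcount}.
\end{proof}

The commutator argument in the next proof is the standard one which shows that large extraspecial groups are not central quotients, cf.\ \cite{BFS}.

\begin{lemma}\label{Lz}
Let $G\leq\Hol(H_n)$ be regular. If $G$ is abelian, or if $G$ is extraspecial and $n\geq2$, then $z\in G$ and $G/\langle z\rangle$ is abelian.
\end{lemma}
\begin{proof}
An element of $G$ acting trivially on $V$ has the form $(y,t)\mapsto(y,t+f(y)+s)$. If $f\neq0$, it has a fixed point, contrary to regularity. So either $z\in G$, or $G$ acts faithfully on $V$. A transitive abelian permutation group is regular, so the second case is impossible for abelian $G$.

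Let $G$ be extraspecial with $n\geq2$. If $z\in G$, then $\langle z\rangle=Z(G)=G'$, as required. Suppose instead that $G$ embeds in $\ASp(V)$. Let $\widetilde G$ be its preimage in $H_n\rtimes\Sp(V)$, where $\Sp(V)$ fixes the last coordinate. This is a central extension of $G$ by $\langle z\rangle$, and it is transitive on $H_n$.

Let $c$ generate $G'$, and denote lifts to $\widetilde G$ by tildes. For each $g\in G$ the centraliser $C_G(g)$ is non-abelian, because $n\geq2$. So the homomorphism $C_G(g)\to\langle z\rangle$, $h\mapsto[\tilde h,\tilde g]$, kills $c$. Hence $\tilde c$ is central in $\widetilde G$. For $w\in H_n$ it follows that
\[\tilde g(w)^{-1}\,\tilde c(\tilde g(w))=\ell_g\bigl(w^{-1}\tilde c(w)\bigr).\]
By transitivity, the last coordinate of $w^{-1}\tilde c(w)$ is independent of $w$. With $u=c(0)\in V$, this says
\[\omega(u,\ell_cy)+\omega(u,y)-\omega(y,\ell_cy)=0\qquad\text{for all }y\in V.\]
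The linear and quadratic parts vanish separately. Polarising $\omega(y,\ell_cy)=0$ gives $\ell_c=\ell_c^{-1}$, so $\ell_c=1$ as $p$ is odd. The linear part then gives $u=0$. Thus $c$ acts trivially on $V$, a contradiction.
\end{proof}

The product $*$ below comes from the correspondence of \cite{CDS} between abelian regular affine groups and commutative rings. Condition (A1) is the finite field form of a theorem of O. Baues and V. Cort\'es \cite{BC} over $\mathbb R$.

\begin{lemma}\label{Lpairs}
The regular subgroups $G\leq\Hol(H_n)$ with $z\in G$ and $G/\langle z\rangle$ abelian correspond bijectively to the admissible pairs. The group of $(*,\beta)$ consists of the elements $z^sg_x$, where
\[g_x(y,t)=(\hat x+y+x*y,\ t+\psi_x(y)),\qquad\psi_x(y)=\beta(x,y)+\tfrac12\beta(x,x*y).\]
We have $[g_x,g_y]=z^{\Omega(x,y)}$. Also $g_x^p=1$ if $p>3$, and $g_x^3=z^{\beta(x,x*x)}$ if $p=3$. Conjugation by $\Aut(H_n)$ acts on the pairs by \eqref{Eiso}.
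\end{lemma}
\begin{proof}
The abelian group $G/\langle z\rangle$ is regular on $V$. Write its element sending $0$ to $x$ as $y\mapsto x+y+x*y$. The product is linear in $y$ and commutative, so it is bilinear. The linear parts are symplectic, so
\[\omega(x*y,w)+\omega(y,x*w)+\omega(x*y,x*w)=0.\]
Separating the terms of degrees one and two in $x$, we find that $\omega(x*y,w)$ is symmetric and that $x*(x*w)=0$. The operators $w\mapsto x*w$ commute with one another, so polarisation gives $V*(V*V)=0$. Given the symmetry, this is equivalent to $V*V$ being isotropic, since $\omega(x*(y*w),v)=\omega(x*v,y*w)$. This proves (A1), and $x\mapsto\hat x$ has inverse $x\mapsto x-\frac12x*x$.

For each $x$, there is now a unique $\psi_x\in V^*$ such that $g_x(y,t)=(\hat x+y+x*y,\,t+\psi_x(y))$ lies in $G$. Composing two such maps shows that the set of all $z^sg_x$ is a group if and only if
\begin{equation}\label{Ecoc}
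\psi_{x+x'}(y)=\psi_x(y)+\psi_{x'}(y)+\psi_x(x'*y).
\end{equation}
In that case it is regular, and $g_xg_{x'}=z^{\psi_x(\hat x')}g_{x+x'}$.

By \eqref{Ecoc}, the function $\Psi(x,x',y)=\psi_x(x'*y)$ is symmetric in $x,x'$. It is also symmetric in $x',y$, and so it is a symmetric trilinear form. Hence $\beta(x,y)=\psi_x(y)-\frac12\Psi(x,x,y)$ is bilinear. Moreover $\beta(x,x'*y)=\Psi(x,x',y)$, which gives (A2) and the formula for $\psi_x$. Conversely, for any admissible pair that formula satisfies \eqref{Ecoc}.

Next,
\[\psi_x(\hat x')=\beta(x,x')+\tfrac12\Psi(x,x,x')+\tfrac12\Psi(x,x',x').\]
This gives the commutator formula. It also shows that $g_x^p$ is $z$ raised to the power
\[\sum_{j=1}^{p-1}\bigl(j\beta(x,x)+\tfrac12(j+j^2)\Psi(x,x,x)\bigr),\]
which is $0$ for $p>3$ and $\Psi(x,x,x)$ for $p=3$. Finally, conjugation by $(y,t)\mapsto(Ay,\mu t+f(y))$ gives $Ax*'Ay=A(x*y)$ and $\psi'_{Ax}(Ay)=\mu\psi_x(y)+f(x*y)$, which is equivalent to \eqref{Eiso}.
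\end{proof}

\begin{lemma}\label{Lcount}
Let $W\leq V$ be isotropic of dimension $k$, and let $\Omega$ be an alternating form on $V$. The number of admissible pairs with this $\Omega$, with $V*V=W$, and with group of exponent $p$, is $c_kp^{\binom{2n-k+1}2}$ if $\Omega$ vanishes on $W$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Let $T$ be a symmetric trilinear form on a space $Y$, and let $J$ be an endomorphism of $Y$. Call $(T,J)$ \emph{balanced} if $T(Jx,y,w)=T(x,Jy,w)$ identically and, when $p=3$, also $T(Jx,x,x)=0$ identically. (The first condition says that $J$ lies in the centre of $T$ in the sense of D. Harrison \cite{Har}.) Let $c_k'$ be the number of balanced pairs on $\F^k$ in which $T$ has zero radical.

Take $Y=V/W^\perp$, which is dual to $W$. Through $T(x,y,w)=\omega(x*y,w)$, the products satisfying (A1) with $V*V=W$ correspond to the forms $T$ on $Y$ with zero radical. Condition (A2) involves only $\beta|_{V\times W}$, and it forces $\beta(W^\perp,W)=0$. So $\beta(x,w)=\omega(w,Jx)$ for $w\in W$, with a unique endomorphism $J$ of $Y$. Then (A2) and the exponent condition say exactly that $(T,J)$ is balanced.

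Fix such a pair. The form $\beta-\frac12\Omega$ must be symmetric. It is prescribed on $V\times W$, and on $W\times W$ it equals $-\frac12\Omega$. So it exists if and only if $\Omega$ vanishes on $W$, and it is then unique up to a symmetric form on $V/W$. This proves the lemma with $c_k'$ in place of $c_k$.

It remains to show that the $c_k'$ satisfy \eqref{Ec}. We count all balanced pairs on $Y=\F^m$ in two ways. The radical of $T$ is $J$-invariant. If it is a given subspace of codimension $k$, then there are $c_k'$ choices for the pair induced on the quotient and $p^{m(m-k)}$ lifts of the endomorphism. This gives the left side of \eqref{Ec}.

On the other hand, fix $J$, and write $Y=\bigoplus_h(\F[\lambda]/f_h)e_h$ as a module with $\lambda$ acting by $J$. The forms satisfying the first condition are the $\F$-linear functionals on the symmetric cube
\[\mathrm{Sym}^3_{\F[\lambda]}Y=\bigoplus_{i\leq j\leq h}(\F[\lambda]/f_h)\,e_ie_je_h,\]
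which has dimension $\sum_h\binom{h+1}2\deg f_h$. For $p=3$ they must also vanish on the elements $\lambda(\sum_hr_he_h)^3=\sum_h\lambda r_h^3e_h^3$, which form a subspace of dimension $\sum_h\nu_0(f_h)$. So there are $p^{\nu(J)}$ choices for $T$.
\end{proof}

\subsection{Socle and annihilator}\label{SBsoc}

The socle of the skew brace of a regular subgroup $G\leq\Hol(H_n)$ is $G\cap\langle z\rangle$, and its annihilator is the intersection of the socle with $Z(G)$, see \cite[Section 4.1]{NZ}. Since $z$ centralises $G$, the two coincide. They have order $p$ for all the skew braces of Theorem \ref{T1}.

For $n=1$ and $p>3$, the first formula of Theorem \ref{T2} gives $(p^3-1)(p^2+p-1)p^2$, as in \eqref{Eold}. The second counts the structures with non-trivial socle, and gives $(p-1)(p^2+p-1)p^2$. In \cite{NZ} there are also four skew braces with trivial socle, which contribute $(p^2-1)p^3$ structures. The sum is $(2p^3-3p+1)p^2$, again as in \eqref{Eold}. By Lemma \ref{Lz}, these four skew braces have no analogue with multiplicative group $H_n$ for $n\geq2$.

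\section{Skew braces of extraspecial type with arbitrary multiplicative group}\label{S5}

In this section $p$ is any prime and $N$ is any extraspecial group of order $p^{2n+1}$. We prove the following form of Theorem \ref{T3}.

\begin{proposition}\label{Pall}
With absolute implied constants, $\Hol(N)$ has $p^{n^3/2+O(n^2)}$ regular subgroups, and $\max_Ge'(G,N)=p^{n^3/6+O(n^2)}$. If $p$ is odd, the regular subgroups fall into $p^{n^3/3+O(n^2)}$ isomorphism classes.
\end{proposition}

The proof is assembled from four lemmas at the end of the section. The upper bounds use the idea of Sims \cite{Sims} of controlling a group through a few elements whose commutators generate its derived subgroup. We first pass to a section of bounded index in which $\eps n$ such elements suffice. The cost of recording them is then smaller than the saving caused by any departure from the examples in the next lemma. These examples are $\lambda$-homomorphic in the sense of \cite{BNY}.

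\begin{lemma}\label{Llower}
There are at least $p^{n^3/2-O(n^2)}$ regular subgroups of $\Hol(N)$, and some $p^{n^3/6-O(n^2)}$ of them are isomorphic to one another.
\end{lemma}
\begin{proof}
Let $z$ generate $Z(N)$ and put $m=n-1$. The decomposition of $N$ as a central product provides an elementary abelian subgroup $A=\langle z,a_1,\ldots,a_m\rangle$ of order $p^{m+1}$. The equations $xa_jx^{-1}=a_jz^{v_j(x)}$ define a surjective homomorphism $v:N\to\F^m$ which vanishes on $A$. For a symmetric $m\times m$ matrix $\sigma$ with zero diagonal, put
\[\alpha_\sigma(x)=z^{\sum_{j<h}\sigma_{jh}v_j(x)v_h(x)}\prod_ha_h^{\sum_j\sigma_{jh}v_j(x)}\cdot x.\]
Substitution shows that $\alpha_\sigma$ is an automorphism, that $\alpha_\sigma\alpha_{\sigma'}=\alpha_{\sigma+\sigma'}$, and that $v\alpha_\sigma=v$. Hence, for any $m$ such matrices $D_1,\ldots,D_m$, the set
\[G_D=\bigl\{x\,\alpha_{\sum_iv_i(x)D_i}:x\in N\bigr\}\]
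is a regular subgroup. This gives $p^{m\binom m2}$ distinct regular subgroups.

For $p^{\binom m3}$ of them the array $(D_i)_{jh}$ is symmetric in all three indices. Then the maps induced on $N/Z(N)$ commute, so $G_D/Z(N)$ is abelian. By Subsection \ref{SBrough}, these groups fall into $p^{O(n^2)}$ isomorphism classes.
\end{proof}

\begin{remark}\label{Rsharp}
For $N=H_n$ one can do better. Fix an $n$-dimensional isotropic subspace $L$. Take a bilinear form $\beta$ on $V/L$, and a bilinear product $*:V/L\times V/L\to L$ with $\omega(x*y,w)$ symmetric in $y,w$. The maps
\[(y,t)\mapsto(x+y+x*y,\ t+\beta(x,y)+s)\]
form a regular subgroup. At least $p^{n^3/2+3n^2/2-n}$ of these have $V*V=L$, since any symmetric matrix can be made invertible by changing its diagonal. An automorphism conjugating one of them to another preserves $L$. Those with $f=0$ which are trivial on $L$ and $V/L$ normalise each of them, and have index at most $p^{n^2+2n+1}$ in the stabiliser of $L$. So there are at least $p^{n^3/2+n^2/2-3n-1}$ skew braces of type $H_n$.
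\end{remark}

We turn to the upper bounds. From now on $V$ is a symplectic space of dimension \emph{at most} $2n$, and $G\leq\ASp(V)$ is a $p$-group of order at most $p^{2n+1}$. Let $[V,G]$ be the span of all $(\ell_g-1)v$. We make two definitions.
\begin{itemize}
\item $G$ is \emph{$C$-large} if the orbit $G(0)$ has at least $p^{-C}|V|$ points.
\item $G$ is \emph{$\eps$-tame} if there are $S\subseteq G$ and $X\subseteq V$, each of size at most $\eps n$, such that $\langle S\rangle'=G'$ and the vectors $(\ell_s-1)x$, for $s\in S$ and $x\in X$, generate $[V,G]$ as an $\langle S\rangle$-module.
\end{itemize}

\begin{lemma}\label{Ltame}
For each $\eps>0$ there is a constant $C$, independent of $p$, with the following property. Let $n\geq C$, let $\dim V=2n$, and let $G$ be transitive. Then there are a subspace $V_0$ of codimension at most $C$, and a subgroup $G_0$ of index at most $p^C$ mapping $V_0$ to itself, such that the group induced by $G_0$ on $\overline V=V_0/(V_0\cap V_0^\perp)$ is $C$-large and $\eps$-tame.
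\end{lemma}
\begin{proof}
Fix an integer $R\geq1+40/\eps$ and put $\theta=\eps n/(48R^2)$. Form the abstract semidirect product $\Gamma=V\rtimes G$, with $G$ acting by its linear parts, so that $\log|\Gamma|\leq5n$. Consider its subgroups $\Gamma_1=V_1\rtimes G_1$, where $V_1$ is a subspace and $G_1\leq G$ maps $V_1$ to itself in the affine action. Among these, let $\Gamma_0=V_0\rtimes G_0$ minimise
\[\log|\Gamma_1'|+\theta\log|\Gamma:\Gamma_1|.\]
Comparison with $\Gamma$ gives $\log|\Gamma:\Gamma_0|\leq240R^2/\eps$. We take $C$ at least this large. Then $|G_0(0)|\geq p^{-C}|V|$, so the induced group is $C$-large.

Apply Lemma \ref{Lforms} to the dual of $W(\Gamma_0)$, regarded as a space of forms on $E(\Gamma_0)$. If $n$ is large in terms of $\eps$, we obtain $E_1$ of dimension at most $\eps n/2$ and $E_2$ of codimension at most $4R^2$ with $[E_2,E_2]\subseteq[E_1,E_1]$. Let $\Lambda$ be the preimage of $E_2$ in $\Gamma_0$, and put
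\[V_1=V_0\cap\Lambda,\qquad G_1=\{g\in G_0\cap\Lambda:g(0)\in V_1\}.\]
Since $V_1\supseteq[V_0,G_0]$, the group $G_0$ acts on $V_0/V_1$ by translations. So $G_1$ is a subgroup which maps $V_1$ to itself. The group $\Gamma_1=V_1\rtimes G_1$ lies in $\Lambda$ and has index at most $p^{12R^2}$ in $\Gamma_0$. By minimality,
\[\log|\Gamma_0':\Gamma_1'|\leq12R^2\theta=\eps n/4.\]
Hence $[E_1,E_1]$ has codimension at most $\eps n/4$ in $W(\Gamma_0)$. Adding at most $\eps n/2$ vectors to a basis of $E_1$, we find at most $\eps n$ elements of $\Gamma_0$ whose commutators span $W(\Gamma_0)$.

Let $X\subseteq V_0$ and $S\subseteq G_0$ consist of the components of these elements. Lemma \ref{LSims} gives $\langle X,S\rangle'=[V_0,G_0]\rtimes G_0'$. The left side is the semidirect product of $\langle S\rangle'$ with the $\langle S\rangle$-module generated by the $(\ell_s-1)x$. So both conditions for tameness hold on $V_0$, and they pass to $\overline V$.
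\end{proof}

We attach the following subspaces and numbers to $G$:
\begin{gather*}
M=[V,G],\qquad U=M\cap M^\perp,\qquad U_0=\{u\in U:\tau_u\in G'\},\\
k=\dim U,\quad\delta=\dim M/U,\quad a=\dim U_0,\quad b=\log|G'|-a,\quad d=\log|G:G'|.
\end{gather*}
The space $M^\perp$ consists of the vectors fixed by all $\ell_g$. Since $\dim M+\dim M^\perp\leq2n$, we have
\begin{equation}\label{Eineq}
a\leq k\leq n,\qquad\delta\leq2(n-k),\qquad b\leq2n,\qquad d\leq2n+1-a-b.
\end{equation}
In the next two lemmas the constants in $O(n^2)$ may depend on $C$.

\begin{lemma}\label{Ltwist}
Let $0<\eps\leq1$. Consider the $C$-large, $\eps$-tame subgroups of $\ASp(V)$ with given $k,\delta,a,b$. Up to an additive $O(n^2)$, the logarithm of
\begin{enumerate}[(a)]
\item their number is at most $\frac16k^3+\frac13n^3-\frac16n^2b+5\eps n^2(\delta+b)$;
\item the number of them isomorphic to a given group is at most $\frac16k^3+5\eps n^2\delta$;
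\item the number of their isomorphism classes is at most $\frac13n^3-\frac16n^2b+5\eps n^2(\delta+b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $p^{O(n^2)}$ choices for $M$ and $U_0$, so we fix them. Put $Y=V/U^\perp$, and note that $U^\perp=M+M^\perp$.

Let $\mathcal A\leq\ASp(V)$ consist of the elements whose linear part fixes $M^\perp$ pointwise. It contains all our groups, and the translations $\tau(U)$ are central in it. Let $\mathcal Z\leq\mathcal A$ be the pointwise stabiliser of $U^\perp$ in $\Sp(V)$. Its elements are the maps $1+\sigma$, where $\sigma:Y\to U$ is linear and $\omega(\sigma y,y')$ is symmetric. For $g\in\mathcal A$ we have $\ell_g\sigma=\sigma=\sigma\ell_g$. It follows that $[1+\sigma,g]=\tau_{\sigma g(0)}$, and that for $g,h\in\mathcal A$,
\begin{equation}\label{Etwist}
[g(1+\sigma),h(1+\sigma')]=\tau_{\sigma h(0)-\sigma'g(0)}\,[g,h].
\end{equation}

\smallskip
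\textbf{Step 1: generators.} The map $G\to Y$, $g\mapsto g(0)+U^\perp$, is a homomorphism. By largeness its image $Y_0$ has dimension $k_0$ with $k-C\leq k_0\leq k$. The subspace $Y_1=\{y\in Y_0:\omega(U_0,y)=0\}$ then has codimension $a_0$ in $Y_0$, with $a-C\leq a_0\leq a$.

Choose $g_1,\ldots,g_d\in G$ such that the groups $\langle g_i,\ldots,g_d\rangle G'$ descend from $G$ to $G'$ in steps of index $p$. These elements generate $G$. We arrange that their images $y_i\in Y_0$ satisfy the following: $y_1,\ldots,y_{k_0}$ is a basis of $Y_0$, its first $k_0-a_0$ members span $Y_1$, and $y_i=0$ for $i>k_0$. Choose also $S$ and $X$ witnessing tameness, written as lists of length $\lfloor\eps n\rfloor$.

\smallskip
\textbf{Step 2: the record.} We record the following data, in this order.
\begin{enumerate}[(R1)]
\item The list $X$, the vectors $g_i(0)$, and the vectors $s(0)$ for $s\in S$. There are $p^{O(n^2)}$ possibilities.
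\item The restrictions $\ell_s|_M$ for $s\in S$. Each is the identity on $U$, so there are at most $p^{2\eps n^2\delta}$ possibilities.
\item The subgroup $G'$. By (R1) and (R2) each coset $s\mathcal Z$ is known. As $\mathcal Z$ is central modulo $\tau(U)$, the group $G'\tau(U)=\langle S\rangle'\tau(U)$ is known. Its order is at most $p^{3n+1}$, so there are $p^{O(n^2)}$ possibilities for $G'$.
\item The classes of $[g_i,s]$ in $G'/\tau(U_0)$ and of $(\ell_{g_i}-1)x$ in $M/U$, for all $i$, $s\in S$ and $x\in X$. There are at most $p^{3\eps n^2(b+\delta)}$ possibilities.
\end{enumerate}
So there are at most $p^{5\eps n^2(\delta+b)+O(n^2)}$ records.

\smallskip
\textbf{Step 3: groups with the same record.} Fix one group $G$ with a given record. Let $\widetilde G$ be another, with chosen elements $\tilde g_i$ and $\tilde s$. By (R1), the map $\phi_i=g_i^{-1}\tilde g_i$ is linear.

We have $\ell_{\tilde s}\in\ell_s\mathcal Z$, and $\mathcal Z$ commutes with the linear parts of all elements of $\mathcal A$. So (R4) gives $[\ell_{\tilde g_i},\ell_s]=[\ell_{g_i},\ell_s]$, that is, $\phi_i$ commutes with $\ell_s$ for all $s\in S$. It also gives $\phi_ix-x\in U$ for $x\in X$. Therefore
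\[\phi_i(\ell_s-1)x=(\ell_s-1)\phi_ix=(\ell_s-1)x.\]
By tameness $\phi_i$ fixes $M$ pointwise. It also fixes $M^\perp$, so $\phi_i=1+\sigma_i\in\mathcal Z$. Both $[g_i,g_j]$ and $[\tilde g_i,\tilde g_j]$ lie in $G'$, so \eqref{Etwist} yields
\begin{equation}\label{ED}
\sigma_iy_j-\sigma_jy_i\in U_0\qquad(1\leq i,j\leq d).
\end{equation}
Let $\mathcal D$ be the vector space of tuples $(\sigma_i)$ satisfying \eqref{ED}. At most $|\mathcal D|$ groups share the record.

\smallskip
\textbf{Step 4: the dimension of $\mathcal D$.} Put $D_{ijh}=\omega(\sigma_iy_j,y_h)$ for $i\leq d$ and $j,h\leq k_0$. These numbers are symmetric in $j,h$, and they determine $(\sigma_i)$ up to $p^{dCk}=p^{O(n^2)}$ choices. Call an index \emph{small} if it is at most $k_0-a_0$.

If $h$ is small, then \eqref{ED} gives $D_{ijh}=0$ for $i>k_0$, and $D_{ijh}=D_{jih}$ for $i\leq k_0$. So an entry with $i\leq k_0$, and with $j$ or $h$ small, depends only on the multiset $\{i,j,h\}$. There are $\binom{k_0+2}3-\binom{a_0+2}3$ multisets containing a small index. The entries with neither $j$ nor $h$ small contribute at most $d\binom{a_0+1}2$ further parameters. By \eqref{Eineq},
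\[\dim\mathcal D\leq\tfrac16k^3-\tfrac16a^3+\tfrac12da^2+O(n^2)\leq\tfrac16k^3+\bigl(n-\tfrac b2\bigr)a^2-\tfrac23a^3+O(n^2).\]
The terms involving $a$ are largest at $a=n-\frac b2$, where they equal $\frac13(n-\frac b2)^3\leq\frac13n^2(n-\frac b2)$. Hence
\begin{equation}\label{EdimD}
\dim\mathcal D\leq\tfrac16k^3+\tfrac13n^3-\tfrac16n^2b+O(n^2),
\end{equation}
and (a) follows.

\smallskip
\textbf{Step 5: proof of (b).} Fix an abstract group $G^\circ$, and for each $G\cong G^\circ$ choose an isomorphism $G^\circ\to G$. Add to (R3) the preimages of the $g_i$ and of the members of $S$, and the induced homomorphism from $(G^\circ)'$ to the known group $G'\tau(U)$. This costs a factor $p^{O(n^2)}$.

All $[g_i,s]$ and $[g_i,g_j]$ are now known exactly. So there are at most $p^{5\eps n^2\delta+O(n^2)}$ records, and \eqref{ED} holds with $0$ in place of $U_0$. In Step 4 every index may then be treated as small, which leaves $\frac16k^3+O(n^2)$ parameters.

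\smallskip
\textbf{Step 6: proof of (c).} The group $\mathcal Z$ centralises $G'$, because $G'$ maps to zero in $Y$. So groups with the same record have the same $G'$ and the same action of each $g_i$ on it. Their isomorphism types are determined by the commutators $[g_i,g_j]\in G'$ together with the expressions for the $g_i^p$ in terms of $g_{i+1},\ldots,g_d$ and $G'$. There are $p^{O(n^2)}$ choices for the latter.

By \eqref{Etwist}, the commutators depend only on the image of $(\sigma_i)$ under the linear map $(\sigma_i)\mapsto(\sigma_iy_j-\sigma_jy_i)_{i,j}$. Any symmetric trilinear form on $Y_0$ extends to one, say $T$, on $Y$, and $\omega(\sigma_iy,y')=T(y_i,y,y')$ defines an element of the kernel. So the kernel has dimension at least $\binom{k_0+2}3\geq\frac16k^3-O(n^2)$. Subtracting this from \eqref{EdimD} proves (c).
\end{proof}

Part (c) is too weak when $b$ is much smaller than $\delta$. The next lemma covers that range.

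\begin{lemma}\label{Lcoh}
There is an absolute constant $\eta\in(0,1]$ such that, for odd $p$ and any $C$, the $C$-large subgroups of $\ASp(V)$ with $b\leq\eta(n-a)$ fall into at most $p^{n^3/3+O(n^2)}$ isomorphism classes.
\end{lemma}
\begin{proof}
The group $G$ is a central extension of $Q=G/\tau(U_0)$ by $U_0$, and $|Q'|=p^b$. We may fix $a$, $b$ and the rank $r\leq d$ of $Q/Q'$. The constants in $O(b^2)$ and $O(b^2n)$ below are absolute.

\smallskip
\textbf{Step 1: the quotient.} Choose $q_1,\ldots,q_r\in Q$ whose images decompose $Q/Q'$ into cyclic factors. Choose also $w_1,\ldots,w_b$ adapted to a composition series of $Q'$. Then $Q$ is presented by $\binom{b+1}2$ relations for $Q'$, and by relations which express a power of each $q_i$, each $[q_i,q_j]$ and each $[q_i,w_j]$ as one of the $p^b$ elements of $Q'$. So there are at most $p^{br^2/2+O(b^2n)+O(n^2)}$ possibilities for $Q$.

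By Lemma \ref{LSims}, a set $S$ of at most $2b$ of the $q_i$ satisfies $\langle S\rangle'=Q'$. The relations for $[q_i,w_j]$ with $q_i\notin S$ are redundant. Indeed, the relations involving only $S$ and the $w_j$ present $\langle S\rangle$, so they express each $w_j$ as a word in $S$. The relations for $[q_i,s]$ then compute $q_iw_jq_i^{-1}$ inside $\langle S\rangle$. Therefore
\begin{equation}\label{EH2}
\dim H^2(Q,\F)\leq\tbinom{r+1}2+O(b^2).
\end{equation}

\smallskip
\textbf{Step 2: a condition on the extension.} The rule $\chi(g)=\omega(\,\cdot\,,g(0))$ defines a homomorphism $\chi:Q\to U_0^*$, whose image has dimension $a_0\geq a-C$. There are $p^{O(n^2)}$ choices for it.

The group $Q$ acts linearly on $V$, preserving $\omega$ and fixing $U_0$. Choose a section $q\mapsto\tilde q$ of $G\to Q$, and put $\gamma(q)=\tilde q(0)\in V$. The coboundary $\varphi=\partial\gamma$ takes values in $U_0$ and is the cocycle of the extension. Taking cup products with respect to $\omega$, we get
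\[\partial(\gamma\cup\gamma)=\varphi\cup\gamma-\gamma\cup\varphi=\varphi\cup\chi+\chi\cup\varphi,\]
where the last two products use the pairing of $U_0$ with $U_0^*$. By graded commutativity, and since $p$ is odd, the class of $\varphi$ lies in the kernel of
\[\cup\,\chi:H^2(Q,U_0)\longrightarrow H^3(Q,\F).\]

\smallskip
\textbf{Step 3: the rank of this map.} Let $E=Q/\Phi(Q)$. The coordinates of $\chi$ span a subspace $P\leq E^*$ of dimension $a_0$. The image of $\cup\,\chi$ contains the inflation of
\[\textstyle\bigwedge^2E^*\wedge P\ \leq\ \bigwedge^3E^*\ \leq\ H^3(E,\F),\]
and the first of these spaces has dimension $\binom r3-\binom{r-a_0}3$. By the Lyndon-Hochschild-Serre spectral sequence, the kernel of inflation in degree three has dimension at most
\[\dim H^1\bigl(E,H^1(\Phi(Q),\F)\bigr)+\dim H^2(\Phi(Q),\F)=O(n^2).\]
So $\cup\,\chi$ has rank at least $\frac16(r^3-(r-a)^3)-O(n^2)$. By \eqref{EH2}, its kernel has dimension at most $\frac12ra^2-\frac16a^3+O(b^2n)+O(n^2)$.

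\smallskip
\textbf{Step 4: the total.} Use $r\leq2n+1-a-b$. For some absolute constant $K$, and up to $O(n^2)$, the logarithm of the number of isomorphism classes is at most
\begin{multline*}
\tfrac12(2n-a-b)a^2-\tfrac16a^3+\tfrac12b(2n-a)^2+Kb^2n\\
=\tfrac13n^3-\tfrac13(n-a)^2(n+2a)+2bn(n-a)+Kb^2n.
\end{multline*}
This is at most $\frac13n^3$ if $b\leq\eta(n-a)$ and $2\eta+K\eta^2\leq\frac13$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pall}]
Take $\eta$ from Lemma \ref{Lcoh}, put $\eps=\eta/90$, and take $C$ from Lemma \ref{Ltame}. These constants are absolute. We may assume $n\geq C$, since $\Hol(N)$ has at most $p^{O(n^3)}$ regular subgroups in any case.

We first bound the $C$-large, $\eps$-tame groups. The number of values of $(k,\delta,a,b)$ is polynomial in $n$, so we may fix them. By \eqref{Eineq},
\[\tfrac16k^3\leq\tfrac16n^2k\leq\tfrac16n^3-\tfrac1{12}n^2\delta.\]
Since $5\eps\leq\frac1{12}$, Lemma \ref{Ltwist} shows that there are at most $p^{n^3/2+O(n^2)}$ such groups, and at most $p^{n^3/6+O(n^2)}$ in each isomorphism class. For odd $p$ there are at most $p^{n^3/3+O(n^2)}$ classes. Indeed, Lemma \ref{Lcoh} applies if $b\leq\eta(n-a)$. Otherwise $\delta\leq2(n-a)\leq2b/\eta$, so $5\eps(\delta+b)\leq b/6$ and Lemma \ref{Ltwist}(c) applies.

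Now let $G\leq\Hol(N)$ be regular, and apply Lemma \ref{Ltame} to the group it induces on $V=N/Z(N)$. We obtain a subspace $V_0$, a subgroup $G_0\leq G$ of index at most $p^C$, and a $C$-large, $\eps$-tame quotient $\overline G\leq\ASp(\overline V)$ of $G_0$. There are $p^{O(n^2)}$ choices for $V_0$.

Given $V_0$ and $\overline G$, there are only $p^{O(n^2)}$ choices for $G$. To see this, note that $V/V_0$ and $V_0\cap V_0^\perp$ have dimension at most $C$. So each element of $\overline G$ is induced by at most $p^{O(n)}$ affine maps of $V$ preserving $V_0$, and hence by at most $p^{O(n)}$ elements of $\Hol(N)$. Thus each of the at most $2n+1$ generators of $G_0$ can be chosen in $p^{O(n)}$ ways. At most $C$ further elements of $\Hol(N)$ are needed to generate $G$, and $|\Hol(N)|=p^{O(n^2)}$. This gives the upper bound for the number of regular subgroups.

If the isomorphism type of $G$ is fixed, then $\overline G$ is isomorphic to one of its $p^{O(n^2)}$ sections. This gives the upper bound for $e'(G,N)$.

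Finally, $|\overline G|\geq p^{-C}|\overline V|\geq p^{2n-3C}$. So $G$ is built from $\overline G$ in at most $3C+1$ steps, each of which is a central extension by $C_p$ or an extension of index $p$. By Subsection \ref{SBrough}, each isomorphism type of $\overline G$ leads to at most $p^{O(n^2)}$ isomorphism types of $G$. This gives the third upper bound.

The first two lower bounds are Lemma \ref{Llower}. The third follows, for every $p$, on dividing the number of regular subgroups by the upper bound for $e'(G,N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang-Baxter equation, J. Algebra 307 (2007) 153--170.

\bibitem{GV} L. Guarnieri, L. Vendramin, Skew braces and the Yang-Baxter equation, Math. Comp. 86 (2017) 2519--2534.

\bibitem{GP} C. Greither, B. Pareigis, Hopf Galois theory for separable field extensions, J. Algebra 106 (1987) 239--258.

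\bibitem{Byott} N. P. Byott, Uniqueness of Hopf Galois structure for separable field extensions, Comm. Algebra 24 (1996) 3217--3228.

\bibitem{SV} A. Smoktunowicz, L. Vendramin, On skew braces (with an appendix by N. Byott and L. Vendramin), J. Comb. Algebra 2 (2018) 47--86.

\bibitem{Bach} D. Bachiller, Classification of braces of order $p^3$, J. Pure Appl. Algebra 219 (2015) 3568--3603.

\bibitem{NZ} K. Nejabati Zenouz, Skew braces and Hopf-Galois structures of Heisenberg type, J. Algebra 524 (2019) 187--225.

\bibitem{NZ2} K. Nejabati Zenouz, Skew braces of order $p^3$: a uniform classification, a duality, and a formal proof, arXiv:2612.43968.

\bibitem{LWG} B. Li, X. Wu, L. Gong, Skew left braces with a split cyclic additive subgroup of index $p$: complete explicit classification, arXiv:2612.28596.

\bibitem{Hig} G. Higman, Enumerating $p$-groups. I: Inequalities, Proc. London Math. Soc. (3) 10 (1960) 24--30.

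\bibitem{Sims} C. C. Sims, Enumerating $p$-groups, Proc. London Math. Soc. (3) 15 (1965) 151--166.

\bibitem{BNV} S. R. Blackburn, P. M. Neumann, G. Venkataraman, Enumeration of Finite Groups, Cambridge University Press, 2007.

\bibitem{LQ} Y. Li, Y. Qiao, From almost tight $p$-group enumeration to $2$-group domination among finite groups, arXiv:2610.14509.

\bibitem{Childs} L. N. Childs, On abelian Hopf Galois structures and finite commutative nilpotent rings, New York J. Math. 21 (2015) 205--229.

\bibitem{Ven} L. Vendramin, Problems on skew left braces, arXiv:1807.06411.

\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. 37 (1962) 10--16.

\bibitem{Winter} D. L. Winter, The automorphism group of an extraspecial $p$-group, Rocky Mountain J. Math. 2 (1972) 159--168.

\bibitem{Crespo} T. Crespo, Automatic realization of Hopf Galois structures, arXiv:2006.07303.

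\bibitem{BFS} F. R. Beyl, U. Felgner, P. Schmid, On groups occurring as center factor groups, J. Algebra 61 (1979) 161--177.

\bibitem{CDS} A. Caranti, F. Dalla Volta, M. Sala, Abelian regular subgroups of the affine group and radical rings, Publ. Math. Debrecen 69 (2006) 297--308.

\bibitem{BC} O. Baues, V. Cort\'es, Abelian simply transitive affine groups of symplectic type, arXiv:math/0105025.

\bibitem{Har} D. K. Harrison, A Grothendieck ring of higher degree forms, J. Algebra 35 (1975) 123--138.

\bibitem{BNY} V. G. Bardakov, M. V. Neshchadim, M. K. Yadav, On $\lambda$-homomorphic skew braces, J. Pure Appl. Algebra 226 (2022) 106961.

\end{thebibliography}
\end{document}
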